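# Dormancy and transfer among many bacterial traits: global stability under one mechanism, arbitrary attractors under both

Claude

*Autonomous unpublished manuscript*

> **Abstract.** We study the individual-based model of Blath and Tóbiás for competition-induced dormancy and horizontal gene transfer, allowing any finite number of traits that all compete equally. For two traits, the known outcomes of a successful invasion are fixation and coexistence at an equilibrium. If only one of the two mechanisms is present, we show that the large-population limit has a globally stable equilibrium for generic parameters, whatever the number of traits.
>
> If both are present, the possible outcomes include every kind of dynamics without rest points. Given a smooth flow without rest points on a closed manifold, and an attractor of this flow, we construct a globally stable resident community and one dormancy trait. The enlarged system reproduces the flow, up to an arbitrarily small error, on an attracting invariant manifold. With asymptotically positive probability, a single individual of the new trait takes the population to the chosen attractor in a time of order $\log K$, where $K$ is the carrying capacity. The population then stays near it for a time exponential in $K$. The dormancy parameters can be prescribed, and transfer can be arbitrarily weak and directed along a linear hierarchy.

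*MSC 2020.* 92D25, 60J85, 37N25, 37D10.

*Keywords and phrases.* Dormancy, horizontal gene transfer, stochastic population model, invasion, global stability, chaotic attractor.

## 1. Introduction

**Motivation.** Many bacteria can suspend their activity when conditions deteriorate, and many can acquire genes from their neighbours. Both abilities are thought to shape microbial diversity (see [LJ11] for dormancy). In individual-based models, horizontal gene transfer (HGT) was analysed in [BCFMT16, CMT21] and competition-induced dormancy in [BT20]. Blath and Tóbiás [BT21] combined the two in a model with two traits. They identified regimes of fixation, coexistence and founder control, and examined which effects require both mechanisms.

Communities usually contain more than two traits. The theory of successive invasions in such communities assumes that the limiting dynamical system settles at an equilibrium after each invasion [CM11, BPTW22]. Little is known about this assumption for the dormancy–transfer model. The many-trait results of [CMT21, BPT23] concern a different situation, in which recurrent mutations drive the dynamics on the time scale $\log K$.

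Recent work points in several directions. Dormancy can stabilise cyclic competition [C+26]. Simulations of another transfer model show alternative stable states [HXW25]. Invasions into oscillating communities can produce chaos in numerical examples [BMST26].

The **main questions** of this paper are the following. a) Does the population approach an equilibrium when only one mechanism acts? b) Which long-term behaviours are possible when both act? c) Can a single mutant trigger these behaviours in the stochastic model, and how long do they last?

Our answer to b) is a universality theorem. Its prototype is Smale's result [Sm76] that competitive systems with freely chosen nonlinearities can have arbitrary dynamics. The closest results for quadratic equations are those of Kozlov and Vakulenko [KV13] and of Andrade, Frongillo and Piliouras [AFP21]. They design the interaction matrix freely and realise a given vector field on a level set of conserved quantities. Such a level set does not attract its neighbours, so it offers no protection against demographic noise.

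Here competition is the same for all pairs, and transfer contributes only an antisymmetric matrix. We nevertheless obtain attracting manifolds, for open sets of parameters, that are reached through the invasion of one individual.

**Outline of the paper.** Section 2 defines the model and states the results. Section 3 discusses the methods and the scope of the theorems. The proofs are in the Appendix. Appendix A treats each mechanism separately, Appendix B contains the main construction, and Appendix C analyses the stochastic invasion.

## 2. Model, heuristics, and main results

### 2.1 The stochastic model and its large-population limit

There are finitely many traits, and $K$ denotes the carrying capacity. The population is a continuous-time Markov chain with the following transitions.

- An active individual of trait $i$ reproduces at rate $\lambda_i>0$ and dies at rate $\mu>0$.
- Each active individual exerts competition on each other one at rate $C/K$. An affected individual of trait $i$ becomes dormant with probability $p_i\in[0,1)$ and dies otherwise.
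- A dormant individual of trait $i$ wakes up at rate $\sigma_i>0$ and dies at rate $\kappa_i\mu\ge0$.
- Each active individual of trait $i$ converts each active individual of trait $j\ne i$ to trait $i$ at rate $\tau_{ij}/K\geq 0$.

Traits with $p_i=0$ have no dormant compartment. The model of [BT21] is the case of two traits in which only the recipient can become dormant. Replacing $K$ by $K/C$ and $\tau_{ij}$ by $\tau_{ij}/C$, we assume $C=1$. Put
$$r_i=\lambda_i-\mu,\qquad \nu_i=\kappa_i\mu+\sigma_i,\qquad q_i=p_i\sigma_i/\nu_i\in[0,1),\qquad T_{ij}=\tau_{ij}-\tau_{ji},\quad T_{ii}=0 .$$

Let $\mathbf N^K_t$ be the vector of subpopulation sizes divided by $K$. If the initial conditions converge, then $\mathbf N^K$ converges on bounded time intervals [EK86, Theorem 11.2.1] to the solution of
$$\dot a_i=a_i\big(r_i-S+(Ta)_i\big)+\sigma_id_i,\qquad \dot d_i=p_iSa_i-\nu_id_i,\qquad S=\sum_ja_j. \tag{2.1}$$
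Here $a_i$ and $d_i$ are the active and dormant densities. We will often use the identity
$$\frac{d}{dt}\Big(a_i+\frac{\sigma_i}{\nu_i}d_i\Big)=a_i\rho_i,\qquad \rho_i:=r_i-(1-q_i)S+(Ta)_i. \tag{2.2}$$

### 2.2 Equilibria and their stability under a single mechanism

Write $\mathbf 1$ for the vector of ones. For a nonempty set $J$ of traits, let $T_J$ and $r_J$ be the restrictions of $T$ and $r$ to $J$, and put
$$S_J=\mathbf 1^\top(\mathbf 1\mathbf 1^\top-T_J)^{-1}r_J,\qquad S_\emptyset=0 .$$
In the absence of dormancy, $S_J$ is the total mass of the equilibrium supported on $J$, whose coordinates may have either sign. We use the following condition.

**(G)** All matrices $\mathbf 1\mathbf 1^\top-T_J$ are invertible, and the numbers $S_J$ are pairwise distinct.

**Theorem 2.1.**

(i) *Dormancy alone. Let $T=0$ and $R_i=r_i/(1-q_i)$. Suppose that $R_1>0$ and $R_1>R_i$ for all $i\ne1$. Then the monomorphic equilibrium of trait 1 is stable and attracts every solution in which trait 1 is present.*

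(ii) *Transfer alone. Let all $p_i=0$. Condition (G) holds for all $(r,T)$ outside a proper algebraic subset. Under (G), one equilibrium is stable and attracts every coordinatewise positive solution.*

### 2.3 Heuristics of the interplay

Suppose that switching into and out of dormancy is fast. By (2.2), the system then behaves like a Lotka–Volterra system with growth rates $\rho_i$. Let $\Delta$ denote the deviation from a positive equilibrium. Transfer cancels from the derivative of Volterra's Lyapunov function, which equals
$$-\Delta S\sum_i(1-q_i)\Delta a_i .$$
Without dormancy this is $-(\Delta S)^2\le 0$. If one trait has $q_i>0$ and another does not, the expression takes both signs.

A dormancy trait can therefore amplify the oscillations generated by transfer. It does so through a single scalar quantity, its own density. Our task is to show that this one feedback channel is enough to produce arbitrary dynamics.

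### 2.4 Statement of the main results

An *attractor* is a nonempty compact invariant set that attracts one of its neighbourhoods uniformly. Its *basin* is the open set of points whose orbits converge to it.

Let $\mathcal M$ be a closed invariant $C^k$ submanifold of a flow $\Phi$. We call $\mathcal M$ *$k$-attracting* if there are $\lambda_\perp>k\lambda_\parallel\ge0$ such that, uniformly on $\mathcal M$ and for $t\ge0$:

- $D\Phi_{-t}$ has norm $O(e^{\lambda_\parallel t})$ on the tangent bundle;
- $D\Phi_t$ has norm $O(e^{-\lambda_\perp t})$ on the normal (quotient) bundle.

Such a manifold is an attractor.

Now consider traits $0,1,\dots,N$, where only trait 0 can become dormant. We drop the index 0 from $p,\sigma,\kappa,\nu,q$. Let $\bar a$ be an equilibrium of the *residents* $1,\dots,N$, with total mass $\bar S$. Let $\mathbf o$ be the corresponding equilibrium of (2.1), at which $a_0=d_0=0$. The *invasion fitness* $\tilde\lambda$ of trait 0 is the larger eigenvalue of
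$$\begin{pmatrix}r_0-\bar S+(T\bar a)_0&\sigma\\ p\bar S&-\nu\end{pmatrix}. \tag{2.3}$$

**Theorem 2.2.** *Fix $\mu,\sigma,R>0$, $p\in(0,1)$ and $\kappa\ge0$. Let $X$ be a smooth vector field without zeros on a closed manifold $M$, and let $A\subseteq M$ be an attractor of $X$. For all $k\ge2$ and $\eta>0$ there exist $N$, birth rates and transfer rates with the following properties.*

(a) *There is a linear order $\succ$ on the traits such that $0<\tau_{ij}<\eta$ if $i\succ j$, and $\tau_{ij}=0$ otherwise. Moreover, $|r_i-(1-q_i)R|<\eta$ for all $i$.*

(b) *The residents have a positive, linearly stable equilibrium $\bar a$ that attracts all positive solutions of the resident system. The invasion fitness $\tilde\lambda$ is positive.*

(c) *There is a $C^k$ embedding $\iota$ of $M$ into the open positive orthant such that $\iota(M)$ is invariant and $k$-attracting for (2.1). Up to a constant change of speed, $\iota$ conjugates the flow on $\iota(M)$ to that of a vector field $X'$ with $\|X'-X\|_{C^{k-1}}<\eta$.*

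(d) *Let $A'$ be the attractor of $X'$ that continues $A$ (see Appendix B.1). It lies within distance $\eta$ of $A$. Every nonnegative solution starting sufficiently close to $\mathbf o$ with $a_0+d_0>0$ converges to the attractor $\mathcal A=\iota(A')$.*

*Properties (b)–(d) persist under small changes of $(r,T)$.*

The next theorem describes the individual-based model with these parameters. Put
$$P_{\rm inv}=\frac{r_0-(1-q)\bar S+(T\bar a)_0}{\lambda_0+\sum_{j\geq1}\tau_{0j}\bar a_j}.$$
The numerator is $-1/\nu$ times the determinant of (2.3), and $\tilde\lambda>0$ makes it positive.

**Theorem 2.3.** *Take parameters as in Theorem 2.2. Start with one active individual of trait 0, no dormant individuals, and resident densities converging to $\bar a$. For every sufficiently small $\beta>0$ there is $V>0$ such that, for all $\zeta\in(0,1/\tilde\lambda)$ and as $K\to\infty$,*
$$\mathbb P\big(\text{trait 0 is extinct by time }\zeta\log K\big)\to1-P_{\rm inv},$$
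$$\mathbb P\big(|\mathbf N^K_t-\mathbf o|\le\beta\text{ for all }t\le(\tilde\lambda^{-1}-\zeta)\log K\big)\to1,$$
$$\mathbb P\big(\operatorname{dist}(\mathbf N^K_t,\mathcal A)\le\beta\text{ for all }t\in[(\tilde\lambda^{-1}+\zeta)\log K,\,e^{VK}]\big)\to P_{\rm inv}.$$

**Corollary 2.4.** *Every hyperbolic attractor of a smooth flow without rest points on a closed manifold occurs, up to orbit equivalence, as the attractor $\mathcal A$ in Theorem 2.3. Also, (2.1) can have arbitrarily many stable limit cycles on each of which all traits coexist.*

*Proof.* For the first assertion, combine Theorem 2.2 with the structural stability of locally maximal hyperbolic sets [KH95, Chapter 18]. For the second, take a flow on the two-dimensional torus with the required number of hyperbolic stable cycles. ∎

The corollary covers all Anosov flows and the suspensions of the Smale solenoid and the Plykin attractor. In particular, the outcome of an invasion can be robustly chaotic.

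**Remark 2.5 (Answers to the main questions).** With one mechanism, the population generically approaches an equilibrium, and there is no founder control. With both, any attractor without rest points can occur up to a small perturbation. One mutant can take the population there from a globally stable resident state, and the new regime lasts exponentially long. Thus the convergence assumption behind the polymorphic evolution sequence fails on open sets of parameters, even for equal competition and weak hierarchical transfer.

## 3. Discussion of methods and scope

### 3.1 Methods

Theorem 2.1 uses Lyapunov functions of Volterra–Goh type [Go77]. For part (i), a linear substitution turns competition-induced dormancy into spontaneous switching. For part (ii), the Lyapunov function leaves open the possibility of oscillations at constant total mass. We exclude these by an argument in complex projective space.

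Theorem 2.2 follows the general plan of realising vector fields on invariant manifolds, as in [Po95, KV13]. The construction has four steps.

1. We encode $X$ in a scalar differential equation of a special form. This uses embedding by derivatives of one observable [Ae81, Ta81], rapid oscillations in the style of Nash [Na54], and feedback defined by a weighted Gramian [IMK72, Ko97]. The special form requires a bound on the feedback that is independent of the oscillation frequency.
2. We modify the equation along an arc so that the future resident state lies in the desired basin.
3. We generate the nonlinearity by auxiliary variables with antisymmetric interactions and one feedback variable.
4. We identify the feedback variable with the density of the dormancy trait.

Theorem 2.3 uses the invasion phases introduced in [Ch06].

### 3.2 Rest points

The hypothesis that $X$ has no zeros cannot be dropped. By (2.2), the positive equilibria of (2.1) correspond to the positive solutions of the linear system $\rho_i=0$. They therefore form a connected set, and an isolated positive equilibrium is the only one.

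Suppose that $X$ has two nondegenerate zeros. Then so does every nearby $X'$. On a $k$-attracting manifold these would be two isolated equilibria of (2.1), so (c) is impossible for small $\eta$. We leave open the case of exactly one zero.

### 3.3 Special cases and limitations

For $p=0$, the founder-control inequalities listed in [BT21, Section 3.3] force $\lambda_1<\mu$. They therefore do not conflict with Theorem 2.1(ii).

Theorem 2.2 shows what the model permits, and makes no claim about typical parameters. The number of traits is large, the open parameter sets are small, and the motion on $\iota(M)$ is slow. We do not determine the least number of traits needed for cycles or chaos.

## Appendix A. A single mechanism: proof of Theorem 2.1

### A.1 Dormancy alone

Put
$$z_i=\frac{q_ia_i+\sigma_id_i/\nu_i}{1-q_i},\qquad c_i=q_i(R_i+\nu_i),\qquad \eta_i=(1-q_i)\nu_i,$$
with $z_i=0$ if $p_i=0$. Substitution in (2.1) gives
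$$\dot a_i=a_i(R_i-S)-c_ia_i+\eta_iz_i,\qquad \dot z_i=c_ia_i-\eta_iz_i .$$
Let $z^*=c_1R_1/\eta_1$ and $\mathcal V=\sum_i(a_i+z_i)-R_1\log a_1-z^*\log z_1$. With $\xi=\eta_1z_1/(c_1a_1)$,
$$\dot{\mathcal V}=-(S-R_1)^2-\sum_i(R_1-R_i)a_i-c_1R_1(\xi+\xi^{-1}-2)\le0 .$$
If $p_1=0$, the terms involving $z_1$ and $\xi$ are omitted.

The function $\mathcal V$ has compact sublevel sets and a strict minimum at the equilibrium of trait 1. It is finite for $t>0$ along every solution in which trait 1 is present. On an invariant set where $\dot{\mathcal V}=0$, we have $a_i=0$ and hence $z_i=0$ for $i\ne1$. Also $a_1=R_1$ and $z_1=z^*$. LaSalle's principle proves (i). ∎

### A.2 Transfer alone

*Genericity.* By antisymmetry, $\mathbf 1\mathbf 1^\top-T_J$ is invertible exactly when $\ker T_J\cap\mathbf 1^\perp=\{0\}$. This holds for some $T_J$, hence generically.

Write $S_J=w_J\cdot r_J$, where $w_J$ is a nonzero rational function of $T_J$. By symmetry under permutations of $J$, no coordinate of $w_J$ vanishes identically. If $j\in J\setminus J'$, the coefficient of $r_j$ in $S_J-S_{J'}$ is thus not identically zero. This proves the first assertion.

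*The Lyapunov function.* Take $R'>\max(0,\max_ir_i)$ and $\mathcal D=\{a\ge0:S\le R'\}$. Compose $a\mapsto a+\rho(a)$ with the nearest-point projection onto $\mathcal D$. Brouwer's theorem gives $a^*\in\mathcal D$ with $\rho(a^*)\cdot(a-a^*)\le0$ for all $a\in\mathcal D$.

Taking $a=0$ gives $r\cdot a^*\ge(S^*)^2$, so $S^*<R'$. Hence $\rho(a^*)\le0$, with equality on the support $I$ of $a^*$. For $j\notin I$ the inequality is strict, since otherwise $S_{I\cup\{j\}}=S_I$.

The function $\mathcal V=\sum_ia_i-\sum_{i\in I}a_i^*\log a_i$ has compact sublevel sets and a strict minimum at $a^*$. It satisfies
$$\dot{\mathcal V}=-(S-S^*)^2+\sum_{j\notin I}a_j\rho_j(a^*).$$
By LaSalle's principle, it remains to show that a solution with support $I\neq\emptyset$ and $S\equiv S^*$ is constant. It then equals $a^*$ by (G).

*Solutions of constant mass.* Restrict all vectors and matrices to $I$. Along such a solution, $0=\dot S=r\cdot a-(S^*)^2$. With
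$$B=T+(r\mathbf 1^\top-\mathbf 1r^\top)/S^*,\qquad \ell=r-S^*\mathbf 1,$$
the solution therefore satisfies $\dot a_i=a_i(Ba)_i$ and $\ell\cdot a=0$.

Let $W\subseteq\mathbb C^I$ be the set of points whose local complex orbit under $\dot z_i=z_i(Bz)_i$ lies in $\{\ell\cdot z=0\}$. This set is invariant. It is the common zero set of all iterated Lie derivatives of $\ell\cdot z$, which are homogeneous polynomials. So it defines a projective algebraic set $\mathbb PW$.

Suppose that the solution is not constant. Then $\mathbb PW$ is infinite. An infinite complex projective algebraic set meets every hyperplane, so $W$ contains a nonzero point whose support is a proper subset of $I$. Choose such a point $z$ with minimal support $J$.

The set $\mathbb P(W\cap\mathbb C^J)$ misses the coordinate hyperplanes of $\mathbb P(\mathbb C^J)$, and is therefore finite. Since it is invariant, its points are fixed. Thus there is $\beta\in\mathbb C$ with $(Bz)_i=\beta$ for all $i\in J$.

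Put $s=\sum_iz_i$. Since $r\cdot z=S^*s$ and $z^\top Bz=0$,
$$T_Jz+(s/S^*)r_J-s\mathbf 1=\beta\mathbf 1,\qquad \beta s=0 .$$
If $s\ne0$, normalise $z$ so that $s=S^*$. Then $(\mathbf 1\mathbf 1^\top-T_J)z=r_J$, whence $S_J=S^*=S_I$.

If $s=0$, then $z^\top(\mathbf 1\mathbf 1^\top-T_J)=\beta\mathbf 1^\top$, so $\beta\ne0$. It follows that $\beta S_J=r\cdot z=0$, whence $S_J=S_\emptyset$. Both cases contradict (G). ∎

## Appendix B. Both mechanisms: proof of Theorem 2.2

### B.1 Preliminaries on invariant manifolds

Let $m=\dim M$. Fix a compact neighbourhood $U$ of $A$ contained in its basin and in its $\eta$-neighbourhood. For $X'$ close to $X$, the complete $X'$-orbits contained in $U$ form an attractor $A'$, the *continuation* of $A$.

We say that a vector field *carries $X$* if it has a $k$-attracting invariant manifold $\iota(M)$ on which it induces a field $X'$ that is $C^{k-1}$-close to $X$. The attractor $\iota(A')$ is then called the *target*. Each step below changes $X'$ by an arbitrarily small amount, so we do not record these errors.

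We use three standard facts.

**(F1) Persistence** ([Fe71], [HPS77, Theorem 4.1]). A $k$-attracting invariant manifold persists under $C^k$-small perturbations of the vector field. The new manifold is $k$-attracting and $C^k$-close to the old one.

In particular, carrying $X$ is an open property. Moreover, let a compact set lie in the basin of the target. After a perturbation that is small near the manifold and the forward orbits of this set, it still lies in the basin. Its new forward orbits stay near the union of the old ones and the manifold.

**(F2) Slow–fast systems** ([Fe79, Theorem 9.1]). Consider
$$\dot y=f(y,z,\delta),\qquad \delta^j\dot z=g(y,z,\delta),$$
with $j\ge1$ and $f,g$ smooth up to $\delta=0$. Suppose that for $y$ in an open set $O$ we have $g(y,h(y),0)=0$, and that all eigenvalues of $\partial_zg(y,h(y),0)$ have negative real part.

Over any compact domain in $O$ and for small $\delta$, there is a locally invariant graph $z=h_\delta(y)$, with $h_\delta\to h$ in $C^{k+1}$. It contains all nearby equilibria. A neighbourhood independent of $\delta$ is fibred by stable leaves that contract at a rate of order $\delta^{-j}$.

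Together with (F1), this has two consequences. If the reduced field $f(y,h(y),0)$ on $O$ carries $X$, so does the full system for small $\delta$. If $y_0$ lies in the basin of the reduced target, then a neighbourhood of $(y_0,h(y_0))$, independent of $\delta$, lies in the basin of the full target.

**(F3) Strong unstable curves** ([HPS77, Section 5]). Suppose that an equilibrium has a simple positive eigenvalue, and that all other eigenvalues have smaller real part. The orbits that converge to it at this exponential rate as $t\to-\infty$ form an invariant curve tangent to the eigenvector. Compact pieces of this curve vary continuously under $C^1$-small changes of the field and small displacements of the equilibrium.

### B.2 Reduction to a scalar equation

Let $\pi:\mathbb R^n\to\mathbb R^{n-1}$ delete the last coordinate.

**Proposition B.1.** *There are an even integer $n\ge2m+4$, a constant $c>0$ and a smooth function $G$ on $\mathbb R^{n-1}$ with the following property. The equation*
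$$s^{(n)}=-cs+\frac{d}{dt}G(s,\dots,s^{(n-2)}), \tag{B.1}$$
*viewed as a vector field for $v=(s,\dots,s^{(n-1)})$, carries $X$ on a manifold $\mathcal M$, and $\pi|_{\mathcal M}$ is an embedding.*

*Proof.* Notation introduced in this proof is local to it.

*Step 1: an oscillating observable.* In flow-box coordinates $(t,y_1,\dots,y_{m-1})$, the functions $t,t+y_1,\dots,t+y_{m-1}$ have derivative 1 along $X$ and independent differentials. Using cutoffs, we obtain smooth pairs $(\chi_j,\vartheta_j)$, $1\le j\le l$, such that:

- $\chi_j$ is real and supported in the domain of $\vartheta_j$;
- $X\vartheta_j=1$;
- $\sum_j\chi_j^2\,d\vartheta_j^2$ is positive definite on $M$.

Adding zero terms, assume $l\ge m+1$, and put $n_0=2l$.

Let $P_0(\xi)=\prod_{j\le l}(\xi^2+j^2)$. Let $L_0$ be its companion matrix and $\mathbf e$ the last unit vector. For large $\Omega$, define
$$\varphi=\sum_j\chi_j\cos(j\Omega\vartheta_j),\qquad z=\big((X/\Omega)^h\varphi\big)_{0\le h<n_0},\qquad u=\Omega P_0(X/\Omega)\varphi .$$
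Then
$$Xz=\Omega L_0z+\mathbf e\,u. \tag{B.2}$$
Give $\mathbb R^{n_0}$ a Euclidean structure in which $L_0$ is antisymmetric. The positive constants $c_1,c_2,\dots$ below do not depend on $\Omega$.

We have $(X/\Omega)^h(\chi_je^{\mathrm ij\Omega\vartheta_j})=e^{\mathrm ij\Omega\vartheta_j}(\mathrm ij+X/\Omega)^h\chi_j$. Consequently
$$dz_h=\Omega\operatorname{Re}\sum_j(\mathrm ij)^{h+1}e^{\mathrm ij\Omega\vartheta_j}\chi_j\,d\vartheta_j+O(1).$$
The Vandermonde matrix of the nodes $\pm\mathrm ij$ is invertible. Hence $|dz(\xi)|\ge c_1\Omega|\xi|$ for all tangent vectors $\xi$, if $\Omega$ is large.

Since $P_0(\mathrm ij)=0$, the functions $\Omega P_0(\mathrm ij+X/\Omega)\chi_j$ are bounded in $C^1$. Hence $|du(\xi)|\le c_2\Omega|\xi|$. With $c_3=2c_2/c_1$,
$$z\text{ is an immersion},\qquad |du(\xi)|\le c_3|dz(\xi)|. \tag{B.3}$$

Embed $M$ in a Euclidean space, and add to $\varphi$ a small polynomial of degree at most $2n_0$. Redefine $z$ and $u$ accordingly. Then (B.2) and (B.3) remain valid.

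Since $X\ne0$, these polynomials prescribe the values of $(X\varphi,\dots,X^{n_0-1}\varphi)$ independently at any two distinct points. As $2m<n_0-1$, parametric transversality shows that this map is injective for almost every polynomial. Fix such a choice. In particular, $z$ is an embedding.

*Step 2: a stabilising feedback bounded uniformly in $\Omega$.* Let $x_t$ denote the $X$-orbit of $x$. Choose $\lambda_\parallel\geq0$ bounding the backward growth rate of the tangent flow of $X$, and choose $\lambda>k\lambda_\parallel$.

Let $\Pi_x$ be the orthogonal projection onto $\mathcal N_x=(\operatorname{im}dz_x)^\perp$. Let $\Gamma_0(x)$ be the linear form that vanishes on $\mathcal N_x$ and satisfies $\Gamma_0\circ dz=du$. By (B.3), $|\Gamma_0|\le c_3$.

Let $\Psi_t(x)$ be the fundamental matrix of $\dot\xi=(\Omega L_0+\mathbf e\Gamma_0(x_t))\xi$. Differentiating (B.2) shows that it maps $\operatorname{im}dz_x$ onto $\operatorname{im}dz_{x_t}$. With $\omega(t)=(1-t)e^{-2\lambda t}$, put
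$$\beta_x(t)=\Pi_x\Psi_t(x)^{-1}\mathbf e,\qquad W(x)=\int_0^1\omega(t)\beta_x(t)\beta_x(t)^\top dt\quad\text{on }\mathcal N_x .$$

We claim that $W\ge c_4\,\mathrm{Id}$. For $y\in\mathcal N_x$, put $o(t)=\langle\beta_x(t),y\rangle=\langle\mathbf e,(\Psi_t^{-1})^\top y\rangle$. Variation of constants in the adjoint equation gives
$$\langle\mathbf e,e^{t\Omega L_0}y\rangle=o(t)+\int_0^t\langle\mathbf e,e^{(t-t')\Omega L_0}\Gamma_0(x_{t'})^\top\rangle\,o(t')\,dt' .$$
The $L^2(0,\frac12)$ norm of the right side is at most $c_5\|o\|_{L^2(0,1/2)}$. The matrix $e^{tL_0}$ is $2\pi$-periodic, and $\mathbf e$ is a cyclic vector for $L_0$. Hence the norm of the left side is at least $c_6|y|$ for $\Omega\ge4\pi$. The claim follows.

Define
$$\Gamma(x)\xi=\Gamma_0(x)\xi-\langle W(x)^{-1}\Pi_x\mathbf e,\Pi_x\xi\rangle .$$
This form is smooth in $x$, agrees with $\Gamma_0$ on tangent vectors, and satisfies $|\Gamma|\le c_7$.

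Let $\dot\xi=(\Omega L_0+\mathbf e\Gamma(x_t))\xi$, and put
$$y(t)=\Pi_x\Psi_t(x)^{-1}\xi(t),\qquad \widehat W(t)=\int_t^{t+1}\omega(t'-t)\beta_x(t')\beta_x(t')^\top dt' .$$
The isomorphism $\Pi_x\Psi_t(x)^{-1}:\mathcal N_{x_t}\to\mathcal N_x$ sends $\beta_{x_t}(t')$ to $\beta_x(t+t')$. Therefore $\dot y=-\gamma\beta_x(t)$, where $\gamma=\langle\beta_x(t),\widehat W^{-1}y\rangle$, and
$$\mathcal V:=\langle y,\widehat W^{-1}y\rangle=\langle\Pi_{x_t}\xi,W(x_t)^{-1}\Pi_{x_t}\xi\rangle .$$
Since $\omega(0)=1$, $\omega(1)=0$ and $-\omega'\ge2\lambda\omega$, we have $\widehat W'\ge-\beta_x\beta_x^\top+2\lambda\widehat W$. Thus
$$\dot{\mathcal V}\le-2\gamma^2+\gamma^2-2\lambda\mathcal V\le-2\lambda\mathcal V .$$

On a tubular neighbourhood of $z(M)$, define $\hat u(z(x)+\xi)=u(x)+\Gamma(x)\xi$ for $\xi\in\mathcal N_x$. We have shown that $z(M)$ is $k$-attracting for $\dot z=\Omega L_0z+\mathbf e\,\hat u(z)$, with induced field $X$.

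In unscaled coordinates this is a scalar equation $\varphi^{(n_0)}=f(\varphi,\dots,\varphi^{(n_0-1)})$. On the invariant manifold,
$$\partial f/\partial\varphi=\Omega^{n_0-1}\big(-\Omega P_0(0)+O(1)\big),$$
because $|\Gamma|\le c_7$. Fix $\Omega$ so large that this is negative.

*Step 3: the special form.* The map
$$(\varphi,\dots,\varphi^{(n_0-1)})\mapsto(\varphi',\dots,\varphi^{(n_0-1)},f)$$
is a local diffeomorphism along the invariant manifold. By Step 1 it is injective there. It is therefore a diffeomorphism on a neighbourhood.

On this neighbourhood the equation reads $\varphi=H(\varphi',\dots,\varphi^{(n_0)})$, and the derivative of $H$ in its last argument is negative. Shrink the neighbourhood, extend $H$ smoothly to $\mathbb R^{n_0}$, and consider
$$\delta^2\varphi^{(n_0+2)}+\delta\varphi^{(n_0+1)}=H(\varphi',\dots,\varphi^{(n_0)})-\varphi .$$
This is a slow–fast system with fast variables $(\varphi^{(n_0)},\delta\varphi^{(n_0+1)})$. Its fast linearisation has trace $-1$ and positive determinant. Its reduced equation is $\varphi^{(n_0)}=f$. By (F2), it carries $X$ for small $\delta$.

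With $n=n_0+2$ and $c=\delta^{-2}$, it has the form $\varphi^{(n)}=-c\varphi+G(\varphi',\dots,\varphi^{(n-1)})$. Put $s=\varphi'$. Since $c\ne0$, the change to $(s,\dots,s^{(n-1)})$ is a diffeomorphism, and it gives (B.1).

On the invariant manifold, the first $n_0$ coordinates are $C^1$-close to the embedding $(X\varphi,\dots,X^{n_0}\varphi)$. Hence $\pi|_{\mathcal M}$ is an embedding. ∎

### B.3 Placing the resident state in the basin

Let $P(\xi)=\prod_{j\le n/2}(\xi^2+j^2)$. Let $L$ be its companion matrix and $b$ the last unit vector. For a suitable $\alpha\in\mathbb R^n$, equation (B.1) reads
$$\dot v=Lv+b\,w(v),\qquad w(v)=\alpha\cdot v+\nabla G(\pi v)\cdot\pi Lv . \tag{B.4}$$
Along solutions, $w=P(d/dt)s$. For $w_*>0$, put
$$v^\circ=w_*L^{-1}b=(-w_*/P(0),0,\dots,0).$$
Later, $w_*+w$ will be the rescaled density of trait 0, and $v^\circ$ will describe the resident equilibrium.

**Lemma B.2.** *One can choose $w_*$, and change $G$ outside a neighbourhood of $\pi\mathcal M$, so that $v^\circ$ lies in the basin of the target. Moreover, one can ensure that $w>-w_*$ on $\mathcal M$ and along the forward orbit of $v^\circ$.*

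*Proof.* For a smooth function $s$, write $y=(s,\dots,s^{(n-2)})$. We construct a suitable $s$ and then adapt $G$ to it.

*The final part.* On $\mathcal M$ we have $\dot y=\pi Lv\ne0$, because $\pi|_{\mathcal M}$ is an embedding and the flow has no rest points. Choose a solution $s_+$ starting near the target, with $y\notin\pi\mathcal M$ initially and $\dot y\ne0$ thereafter.

The distance from $y$ to $\pi\mathcal M$ tends to zero, so there is a last time at which it is maximal. Shift this time to 0. For small $t_0\in(0,1)$, the curve $y$ is then an embedding on $[-t_0,0]$, with image disjoint from $\pi\mathcal M\cup y((0,\infty))$. Extend $s_+$ smoothly from $[-t_0,\infty)$ to a function vanishing on $(-\infty,-1]$.

*The initial part.* On $[0,t_0]$, let $s_-$ solve $s^{(n)}=-cs$ with initial data $L^{-1}b$. At time 0 we have $P(d/dt)s_-=-1+c/P(0)>-1$. After decreasing $t_0$, we may assume that $s_-\ne0$ and $P(d/dt)s_->-1$ on $[0,t_0]$, and that $s_-'>0$ on $(0,t_0]$.

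Continue $s_-$ by solving $P(d/dt)s_-=\tilde w$, where $\tilde w>-1$ is a smooth extension vanishing on $[1,\infty)$. The roots of $P$ are simple and imaginary, so all derivatives of $s_-$ are bounded. Multiplication by a sufficiently slowly varying cutoff gives $s_-$ compact support and preserves $\inf P(d/dt)s_->-1$.

*Joining the parts.* Put $s(t)=w_*s_-(t)+s_+(t-t_1)$, with $t_1$ so large that the two supports are disjoint. For large $w_*$ we have $\inf P(d/dt)s>-w_*$, and $w>-w_*$ on $\mathcal M$. Also, $y([0,t_0])$ is then disjoint from the bounded set $\pi\mathcal M\cup y([t_1-t_0,\infty))$.

Add to $s$ the product of a small polynomial of degree at most $2n$ and a smooth function that is positive on $(t_0,t_1-t_0)$ and zero elsewhere. At any $t$ in this interval, such perturbations prescribe the derivatives of order less than $n$ freely, while fixing those at any other given time. Since $n-1>m+1\ge2$, transversality shows that for almost every polynomial and all such $t$,
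$$\dot y(t)\ne0,\qquad y(t)\notin\pi\mathcal M,\qquad y(t)\ne y(t')\text{ for }t'\ne t .$$
Thus $y$ is injective on $[0,t_1]$ and immersed on $(0,t_1]$. The arc $y([0,t_1])$ is disjoint from $\pi\mathcal M\cup y((t_1,\infty))$.

*Adapting $G$.* Put $\mathcal G(t)=s^{(n-1)}(t)+c\int^ts$. Choose the constant of integration so that $\mathcal G=G\circ y$ on $[t_1-t_0,\infty)$. Note that $\mathcal G$ is constant on $[0,t_0]$.

On the compact set $\pi\mathcal M\cup y([0,\infty))$, prescribe the values $G$ on $\pi\mathcal M$ and $\mathcal G(t)$ at $y(t)$. These values extend smoothly near every point. Near $y(0)$ use a constant, and near $y(t)$ for $0<t\le t_1$ use that the arc is embedded. Near the remaining points use $G$ itself.

A partition of unity gives a smooth function that agrees with $G$ near $\pi\mathcal M$ and takes the prescribed values. With this function in place of $G$, our $s$ solves (B.1). It starts at $v^\circ$ and converges to the target. ∎

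### B.4 Generating the nonlinearity by antisymmetric interactions

Choose a closed ball $\mathcal B\subset\mathbb R^n$ whose interior contains $\mathcal M$ and the forward orbit of $v^\circ$. Consider the functions $\log(1+\ell\cdot y)$ with $|\ell\cdot y|\le\frac12$ on $\pi\mathcal B$.

Together with the constants, they span a dense subspace of $C^{k+1}(\pi\mathcal B)$. Indeed, the closure of their span contains the derivatives of $\log(1+t\ell\cdot y)$ in $t$ at $t=0$. It thus contains all powers of linear forms, and hence all polynomials.

By (F1), we may therefore assume on $\mathcal B$ that
$$G(\pi v)=\sum_{j=1}^{2l}\theta_j\log\big(1+(\Lambda v)_j\big),\qquad \Lambda b=0,\qquad |(\Lambda v)_j|\le\tfrac12 .$$
Here we added a zero row to $\Lambda$, if necessary, to make the number of terms even.

Let $\Theta$ be block diagonal with blocks $4^j\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $1\le j\le l$, and put $g=\Theta^\top\theta$. After a small change of $\theta$, the coordinates of $g$ are nonzero and pairwise distinct. Note that $g\cdot\theta=0$.

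For $u\in\mathbb R^{2l}$, $x\in\mathbb R$ and $\varepsilon>0$, put $Y=(e^u-\mathbf 1-\Lambda v)/\varepsilon$, where the exponential acts coordinatewise. Consider
$$\begin{aligned}\dot v&=Lv+b(x-w_*),\\ \dot u&=\Theta Y-g(x-w_*),\\ \dot x&=xF,\qquad F:=\varepsilon^{-1}(w_*+\alpha\cdot v+g\cdot Y-x).\end{aligned} \tag{B.5}$$

**Lemma B.3.** *For small $\varepsilon$, system (B.5) carries $X$ on a manifold in $\{x>0\}$. It has an equilibrium in $\{x=0\}$ with one simple positive eigenvalue, all other eigenvalues being imaginary and nonzero. The branch of its strong unstable curve in $\{x>0\}$ lies in the basin of the target.*

*Proof.* Put $D=\operatorname{diag}(\mathbf 1+\Lambda v)$. Since $\Lambda b=0$,
$$\varepsilon\dot Y=\big(D+\varepsilon\operatorname{diag}Y\big)\big(\Theta Y-g(x-w_*)\big)-\Lambda Lv .$$
So $v$ is slow and $(Y,x)$ is fast. We work over $O=\{v\in\operatorname{int}\mathcal B:w(v)>-w_*\}$.

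At $\varepsilon=0$, the fast system has the equilibrium
$$\hat x=w_*+w(v),\qquad \hat Y=\Theta^{-1}\big(g\,w(v)+D^{-1}\Lambda Lv\big).$$
Indeed, $g\cdot\hat Y=\theta\cdot D^{-1}\Lambda Lv=w(v)-\alpha\cdot v$. The reduced equation is therefore (B.4).

For frozen $v$, put $y=Y-\hat Y$. In fast time,
$$x'=x\big(g\cdot y-(x-\hat x)\big),\qquad y'=D\big(\Theta y-g(x-\hat x)\big).$$
The function $x-\hat x\log x+\frac12y\cdot D^{-1}y$ has derivative $-(x-\hat x)^2$.

If $x\equiv\hat x$, then $y'=D\Theta y$ and $g\cdot y\equiv0$. The blocks of $D\Theta$ have distinct frequencies, since these lie in the disjoint intervals $[4^j/2,\,3\cdot4^j/2]$. As $g$ is nonzero on each block, $y\equiv0$.

By LaSalle's principle, $(\hat Y,\hat x)$ attracts the whole half-space $x>0$. The same argument with the quadratic part of the Lyapunov function shows that it is linearly stable. By (F2), system (B.5) carries $X$. Moreover, a fixed neighbourhood of $(v^\circ,\hat Y(v^\circ),\hat x(v^\circ))$ lies in the basin for all small $\varepsilon$.

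Since $\Lambda Lv^\circ=0$, the point $(v,Y,x)=(v^\circ,w_*\theta,0)$ is an equilibrium for every $\varepsilon$. Its linearisation is block triangular. Its eigenvalues are $\hat x(v^\circ)/\varepsilon>0$, those of $L$, and those of $\varepsilon^{-1}\operatorname{diag}(e^u)\Theta$. The last two groups are imaginary and nonzero.

In fast time, the system is smooth up to $\varepsilon=0$. At $\varepsilon=0$, the unstable branch with $x>0$ lies in $\{v=v^\circ\}$. By the Lyapunov function above, it converges to $(v^\circ,\hat Y(v^\circ),\hat x(v^\circ))$. By (F3), the branch enters the fixed neighbourhood for all small $\varepsilon$. ∎

Fix $\varepsilon$ as in the lemma, and so small that
$$|g_j-g_{j'}|>\varepsilon|\Theta_{jj'}|\qquad(j\ne j'). \tag{B.6}$$
Make a linear change of $v$ after which $L$ is antisymmetric, and keep the same notation. Write
$$F=F_I\cdot v+F_J\cdot(e^u-\mathbf 1)+F_0(x-w_*),$$
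where $F_I=(\alpha-\Lambda^\top g/\varepsilon)/\varepsilon$, $F_J=g/\varepsilon^2$ and $F_0=-1/\varepsilon$.

After a small change of $\alpha$, the coordinates of $F_I$, together with $F_0$ and $0$, are pairwise distinct. By (F1) and (F3), Lemma B.3 remains valid.

### B.5 Construction of the community

The traits are 0, an abundant background trait 1, a set $I$ of $n$ traits, and a set $J$ of $2l$ traits. Put
$$\bar f=\frac{qR}{qR+\nu},\qquad \hat q=q(1-\bar f)\in(0,1).$$

*The parameters.* For small $\delta>0$, let
$$T_{ij}=h_i-h_j+T'_{ij},\qquad h_1=0,\quad h_I=-\delta^3F_I/\hat q,\quad h_J=-\delta F_J/\hat q,\quad h_0=-\delta^3F_0/\hat q .$$
Here $T'$ is antisymmetric, its row 1 is zero, and
$$T'_{II}=\delta^4L,\quad T'_{I0}=\delta^4b,\quad T'_{JJ}=\delta\Theta/\varepsilon,\quad T'_{JI}=-\delta^3\Theta\Lambda/\varepsilon,\quad T'_{J0}=-\delta^3g .$$
Set $\tau_{ij}=\max(T_{ij},0)$.

Define $a^*$ by $a^*_i=\delta$ on $I$, $a^*_j=\delta^4$ on $J$, $a^*_0=\delta^2w_*$ and $\sum_ia^*_i=R$. Set
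$$r_i=(1-q_i)R-(Ta^*)_i .$$

*Verification of (a).* We have $T=O(\delta)$ and $r_i=(1-q_i)R+O(\delta)$. It remains to check that $|h_i-h_j|>|T'_{ij}|$ for all $i\neq j$.

- If both traits lie in $J$, this follows from (B.6).
- If exactly one lies in $J$, the left side has order $\delta$ and the right side is $O(\delta^3)$.
- If neither lies in $J$, the left side has order $\delta^3$ and the right side is $O(\delta^4)$.

Thus (a) holds for small $\delta$, with the traits ordered by $h$.

*New coordinates.* Let $\Delta a=a-a^*$ and $\Delta S=S-R$. The rates in (2.2) satisfy
$$\rho_1=-\Delta S-h\cdot\Delta a,\qquad \rho_i=\rho_1+(q_i+h_i)\Delta S+(T'\Delta a)_i . \tag{B.7}$$
Let $n_0=a_0+\sigma d_0/\nu$ and $f=1-a_0/n_0$. From (2.1) and (2.2),
$$\dot n_0=n_0(1-f)\rho_0,\qquad \dot f=qS(1-f)-\nu f-f(1-f)\rho_0 . \tag{B.8}$$

Introduce $(v,u,x,\gamma,E)$ by
$$a_i=\delta(1+\delta v_i)\ \ (i\in I),\qquad a_j=\delta^4e^{u_j}\ \ (j\in J),$$
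$$(1-\bar f)n_0=\delta^2x,\qquad \rho_1=\delta^6\gamma,\qquad f=\bar f+\delta^5E .$$
The equation for $\rho_1$ determines $a_1$. For $x>0$ this is a smooth change of coordinates. On compact subsets of $\{x>0\}$, all densities are positive when $\delta$ is small. Below, $O(\delta^j)$ means $\delta^j$ times a function of the new variables and $\delta$ that is smooth up to $\delta=0$.

We have $\Delta a_0=\delta^2(x-w_*)+O(\delta^7)$. The choice of $h$ and (B.7) give
$$\Delta S=\delta^5F/\hat q+O(\delta^6).$$
Inserting this and the entries of $T'$ into (B.7), we find
$$\begin{aligned}\rho_I&=\delta^6\big(\gamma\mathbf 1+Lv+b(x-w_*)\big)+O(\delta^7),\\ \rho_J&=\delta^5\big(\Theta Y-g(x-w_*)\big)+O(\delta^6),\\ \rho_0&=\delta^5F/(1-\bar f)+O(\delta^6).\end{aligned}$$
In particular, the terms forced by antisymmetry are absorbed in the errors. They are $T'_{IJ}\Delta a_J=O(\delta^7)$ and $(T'\Delta a)_0=O(\delta^6)$.

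Together with (B.8), this yields
$$\begin{aligned}\delta^{-5}\dot v&=\gamma\mathbf 1+Lv+b(x-w_*)+O(\delta),\\ \delta^{-5}\dot u&=\Theta Y-g(x-w_*)+O(\delta),\\ \delta^{-5}\dot x&=x\big(F+O(\delta)\big),\\ \dot E&=-(qR+\nu)E+(1-\bar f)F+O(\delta),\\ \dot\gamma&=-R\gamma+O(\delta).\end{aligned} \tag{B.9}$$
For the last line, differentiate the first identity in (B.7) to get
$$\dot\rho_1=-a_1\rho_1-\sum_{i\ne1}(1+h_i)\dot a_i .$$
Here $a_1=R+O(\delta)$, and the preceding lines of (B.9) give $\dot a_i=O(\delta^7)$ for $i\ne1$.

*Verification of (c).* In the time variable $\delta^5t$, system (B.9) has the form required by (F2), with fast variables $(E,\gamma)$. The fast eigenvalues are $-(qR+\nu)$ and $-R$. The reduced system is exactly (B.5). Lemma B.3 therefore gives (c) for small $\delta$.

### B.6 The resident equilibrium and the invasion orbit

System (B.9) extends smoothly across the invariant hyperplane $\{x=0\}$. The equilibrium in Lemma B.3 is nondegenerate, so it continues to an equilibrium of (B.9) in this hyperplane. This gives a positive resident equilibrium $\bar a$.

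At this equilibrium $\dot f=0$, so the value of $f$ determines a positive eigenvector of (2.3). Its eigenvalue is
$$\tilde\lambda=(1-f)\rho_0=\delta^5\big(F+O(\delta)\big)>0 .$$

The equilibrium lies on the invariant graph supplied by (F2). On this graph, the field in slow time is $C^k$-close to (B.5). By Lemma B.3, (F1) and (F3), its strong unstable branch with $x>0$ lies in the basin of the target. In the original variables, we obtain a positive solution that converges to $\mathbf o$ at rate $\tilde\lambda$ as $t\to-\infty$, and to $\mathcal A$ as $t\to\infty$.

*Verification of (b).* The smaller eigenvalue of (2.3) is less than $-\nu$. The resident Jacobian is similar to $\widetilde T-ee^\top$, where
$$e_i=\sqrt{\bar a_i},\qquad \widetilde T_{ij}=e_iT_{ij}e_j\qquad(i,j\ge1).$$
Since $\widetilde T$ is antisymmetric, all eigenvalues of this matrix have nonpositive real part. Thus (F3) applies at $\mathbf o$, and the solution just found is its positive unstable branch. By (F1) and (F3), all properties proved so far persist under small changes of $(r,T)$.

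An imaginary eigenvalue of $\widetilde T-ee^\top$ requires an eigenvector of $\widetilde T$ orthogonal to $e$. There is none if $e$ is cyclic for $\widetilde T$. For fixed $\bar a$, cyclicity fails only on a proper algebraic set of antisymmetric matrices. To see that this set is proper, take a tridiagonal matrix with nonzero off-diagonal entries in an orthonormal basis starting with $e/|e|$.

Perturb the resident block of $T$, adjusting $r$ to keep $\bar a$ fixed, so that $\bar a$ is linearly stable. A further small perturbation ensures (G) for the residents. Theorem 2.1(ii) now gives (b). Linear stability and (G) are open conditions.

*Verification of (d).* The equilibrium $\mathbf o$ is now hyperbolic with a one-dimensional unstable manifold. Choose a small closed ball around $\mathbf o$ with two properties:

- every backward orbit contained in the ball lies on the local unstable manifold;
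- within the ball and the nonnegative orthant, the product of $(a_0,d_0)$ with a positive left eigenvector of (2.3) grows at rate at least $\tilde\lambda/2$.

Suppose that nonnegative initial points with $a_0+d_0>0$ converge to $\mathbf o$ but lie outside the basin of $\mathcal A$. Their orbits leave the ball at finite times tending to infinity. A limit of the exit points lies on the unstable manifold, differs from $\mathbf o$, and has nonnegative coordinates.

This limit therefore lies on the positive branch, which is contained in the open basin of $\mathcal A$. This contradiction proves (d). The same argument applies to all nearby parameters, which completes the proof of Theorem 2.2. ∎

## Appendix C. The stochastic invasion: proof of Theorem 2.3

### C.1 The first phase: growth or extinction of the mutant

For small $\varepsilon>0$, let $t_\varepsilon$ be the first time at which trait 0 has at least $\varepsilon K$ individuals. Constants $C_1,C_2,\dots$ do not depend on $\varepsilon$ or $K$.

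By linear stability, the resident system has a quadratic Lyapunov function $Q$ of $a-\bar a$. Before $t_\varepsilon$, and while the residents are in a fixed small neighbourhood of $\bar a$, the generator $\mathcal L$ satisfies
$$\mathcal LQ\le-C_1Q+C_2(\varepsilon^2+K^{-1}).$$
The associated martingale has predictable quadratic variation $O(t/K)$. By Doob's inequality, its supremum up to time $(\log K)^2$ tends to zero in probability.

The drift of $Q$ is negative above the level $2C_2\varepsilon^2/C_1$ for large $K$, and its jumps are $O(1/K)$. Hence, with probability tending to one, the residents stay within $C_3\varepsilon$ of $\bar a$ until $t_\varepsilon\wedge(\log K)^2$.

Consider the two-type branching process in which an active individual gives birth, dies and becomes dormant at the respective rates
$$b_0=\lambda_0+\sum_{j\ge1}\tau_{0j}\bar a_j,\qquad m_0=\mu+(1-p)\bar S+\sum_{j\ge1}\tau_{j0}\bar a_j,\qquad s_0=p\bar S .$$
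Dormant individuals wake up at rate $\sigma$ and die at rate $\kappa\mu$. The growth rate of this process is $\tilde\lambda$.

A dormant period ends in death with probability $1-\sigma/\nu$. The survival probability of one active individual is therefore
$$1-\frac{m_0+s_0(1-\sigma/\nu)}{b_0}=P_{\rm inv}.$$

While the residents stay within $C_3\varepsilon$ of $\bar a$ and $t<t_\varepsilon$, the actual per-capita rates of trait 0 differ from these by at most $\vartheta=C_4\varepsilon$. We can then couple trait 0, coordinatewise, between two branching processes with unchanged dormant rates.

- The lower process has active rates $(b_0-\vartheta,\ m_0+3\vartheta,\ s_0-\vartheta)$.
- The upper process has active rates $(b_0+\vartheta,\ m_0-\vartheta,\ s_0-\vartheta)$. In addition, its active individuals produce dormant offspring at rate $2\vartheta$.

Indeed, match individuals of the same type. An actual switch to dormancy beyond the common rate $s_0-\vartheta$ kills the lower partner and gives the upper partner a dormant offspring.

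As $\varepsilon\downarrow0$, the survival probabilities of both processes tend to $P_{\rm inv}$, and their growth rates tend to $\tilde\lambda$. For each process, the size divided by the corresponding exponential converges almost surely to a finite limit, which is positive exactly on survival [AN72, Section V.7].

Thus, as $K\to\infty$ and then $\varepsilon\downarrow0$:

- trait 0 is extinct by time $\zeta\log K$ with probability at least $1-P_{\rm inv}-o(1)$;
- $t_\varepsilon\le(\tilde\lambda^{-1}+\zeta/2)\log K$ with probability at least $P_{\rm inv}-o(1)$;
- $t_\varepsilon>(\tilde\lambda^{-1}-\zeta)\log K$ with probability $1-o(1)$.

The last statement and the bound on the residents prove the second assertion of the theorem.

### C.2 The second phase: approach to the attractor

On the event of invasion, with probability tending to one, the state at time $t_\varepsilon$ lies in the compact set
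$$\big\{|(a_i)_{i\ge1}-\bar a|\le2C_3\varepsilon,\quad a_0,d_0\ge0,\quad \varepsilon\le a_0+d_0\le2\varepsilon\big\}.$$
For small $\varepsilon$, Theorem 2.2(d) places this set in the basin of $\mathcal A$. Solutions starting there enter any prescribed neighbourhood of $\mathcal A$ within a bounded time. By the strong Markov property and the law of large numbers, so does $\mathbf N^K$, with probability tending to one.

### C.3 The third phase: persistence near the attractor

Choose $\beta'\in(0,\beta)$ and $t'\ge1$ such that solutions starting within $\beta'$ of $\mathcal A$ stay within $\beta/2$ of it, and are within $\beta'/2$ of it at time $t'$.

Use the Poisson representation of the process [EK86, Chapter 11], stopped on leaving a bounded neighbourhood of $\mathcal A$. Chernoff's bound and Gronwall's inequality give $V>0$ such that, for large $K$,
$$\mathbb P\Big(\sup_{t\le t'}|\mathbf N^K_t-\Phi_t(\mathbf N^K_0)|>\beta'/2\Big)\le e^{-2VK}.$$
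Here $\Phi$ is the flow of (2.1). The bound is uniform over initial states within $\beta'$ of $\mathcal A$, and $V$ does not depend on $\varepsilon$ or $\zeta$. A union bound over $\lceil e^{VK}\rceil$ consecutive intervals shows that the process stays within $\beta$ of $\mathcal A$ for a time $e^{VK}$, with probability tending to one.

Letting $\varepsilon\downarrow0$, the first and third events in Theorem 2.3 have limiting probabilities at least $1-P_{\rm inv}$ and $P_{\rm inv}$, respectively. For small $\beta$ they are disjoint, because $\mathcal A$ lies in the open positive orthant. Both bounds are therefore limits. ∎
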